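\documentclass[10pt,conference]{IEEEtran}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A Short Proof of an Inner Bound for Interference\\
Channels with One Cooperating Transmitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the inner bound of Mari\'c,
Goldsmith, Kramer and Shamai for the two-user interference channel in
which one encoder has access to both messages. The code is drawn by
marking message--word pairs with independent coin tosses, and an
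encoder takes the first marked word of a prescribed joint type. Such a
search gives no evidence in favor of any other word, so a single union
bound covers all decoding errors. Bin indices and binning rates are not
used, and no lemma is needed to control the dependence between the
selected words and the rest of the code.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Related Work}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In an interference channel, two senders share a medium and each
addresses its own receiver. A sender that also knows the other user's
message can help to deliver that message, and can precode against the
signal that carries it. This model was introduced as the {\it cognitive
radio channel} in \cite{DMT}. Mari\'c, Goldsmith, Kramer and Shamai
\cite[Thm.~1]{MGKS} obtained an inner bound on its capacity region by
combining rate-splitting \cite{Carleial}, two nested layers of
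Gel'fand-Pinsker (GP) binning \cite{GP}, cooperation and joint decoding.
Rini, Tuninetti and Devroye later gave a larger region \cite{RTDlong}.
They also observed that the two codebooks of the non-cognitive encoder
in \cite{MGKS} can be merged without loss \cite[Appendix]{RTDshort}.

The proofs in \cite{MGKS,RTDlong} draw a list of random codewords for
each message and let the cognitive encoder select one of them. The
selected index then depends on the codewords against which the decoder
must later test it. This difficulty was noted in \cite{LT}, and was
resolved by a separate lemma in \cite{MLK} and for general networks in
\cite{LC}. Other approaches to schemes of this kind use the output
statistics of random binning \cite{YAG}, or the Poisson matching lemma
\cite{LA} and its refinement for joint decoding \cite{LL}.

In this paper, we prove \cite[Thm.~1]{MGKS} with a random code for which
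the dependence is harmless. The proof uses the size of a type class,
Chebyshev's inequality and the union bound.
Section~\ref{sect:overview} explains the idea and where its ingredients
come from, and Section~\ref{sect:model} fixes the notation. In
Section~\ref{sect:rates}, we state the theorem, spell out a hypothesis
that is implicit in \cite{MGKS}, and compare our proof to earlier ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview of the Encoding Strategy} \label{sect:overview}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The code has three layers. A word $\sv$ carries message $W_2$ and is
computed by both encoders. Encoder $1$ adds a word $\uv$ for the common
part of $W_1$, and then a word $\vv$ for the private part. Decoder $1$
looks for $(\uv,\vv)$, and decoder $2$ looks for $(\uv,\sv)$.

The same rule generates all three layers. A {\it label} pairs a message
with a word, and each label is {\it marked} by an independent coin toss.
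The encoder scans the words that have the right joint type with the
earlier layers, and stops at the first one that is marked for its
message. If there are about $2^{Nh}$ words to scan, a marking
probability slightly above $2^{-Nh}$ lets the search succeed.

\subsection{Simplification due to Stopping at the First Mark}
In a list of random codewords, a codeword that the encoder rejects is
still in the code. It can still confuse a decoder, and the rejection has
changed its distribution. In our code, a label that the encoder passes
over is unmarked, so no decoder will accept it. A label that the encoder
does not inspect keeps its original probability of being marked.

Conditioning on the whole transmission therefore cannot make a competing
label more likely to be marked. We can bound the probability of a
decoding error by multiplying the number of competitors by their
unconditional marking probabilities. Each decoder has two kinds of
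competitors: those that share the selected common label, and those that
do not. The four resulting products give the rate bounds directly.

\subsection{Summary of Techniques and Their Origins}
We use the following known ideas:
\begin{itemize}
\item Coin-toss codebooks: Kelly and Wagner \cite[Appendix A]{KW} select
words from a type class by independent coin tosses for a source coding
problem, with essentially the bias used here. The ensemble is also
common in coding theory, see \cite{GMRSW}.
\item Randomness attached to message--word pairs: Li and Anantharam
\cite{LA} remove the sub-codebooks from GP coding in this way, using a
Poisson process. Theirs is the closest earlier proof technique.
\item Counting competitors by conditional entropies: this is the count
in random binning proofs \cite{Cover,YAG}.
\item Treating uninspected coins as not yet tossed: this is the
principle of deferred decisions \cite{MR}.
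\item A single layer at encoder $2$, as in \cite{RTDshort}.
\end{itemize}
Our contribution is to show that, with a search that stops at the first
mark, these ideas handle nested binning and joint decoding with no
further tools.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Channel Model} \label{sect:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the model of \cite{MGKS}. All alphabets are finite, and
logarithms are to base $2$. A memoryless channel $p(y_1,y_2|x_1,x_2)$ is
used $N$ times without feedback. Boldface letters stand for {\it words},
that is, sequences of length $N$. The messages $W_1$ and $W_2$ are
independent and uniform on sets of sizes $M_1$ and $M_2$. Encoder $1$
maps $(w_1,w_2)$ to $\xv_1$, encoder $2$ maps $w_2$ to $\xv_2$, and
decoder $t$ estimates $w_t$ from $\yv_t$. We call $(R_1,R_2)$ achievable
if codes with $M_t\ge 2^{NR_t}$, $t=1,2$, can make both average error
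probabilities arbitrarily small. The achievable pairs and their limit
points form the capacity region $\mathcal C$.

Let $Z$ be a tuple of random variables that determines $(X_1,X_2)$, and
let $p(z,y_1,y_2)=p(z)p(y_1,y_2|x_1,x_2)$. By rounding, choose
distributions $p_N(z)=p(z)+O(1/N)$ whose values are multiples of $1/N$.
The {\it joint type} of a tuple of words is its empirical distribution.
\begin{itemize}
\item A tuple of words for some components of $Z$ is {\it exact} if its
joint type equals the corresponding marginal of $p_N$.
\item A tuple of words for some components of $(Z,Y_1,Y_2)$ is {\it
typical} if its joint type is within $\ell_1$ distance $N^{-1/3}$ of the
corresponding marginal of $p$.
\end{itemize}
Both properties pass to subtuples. We need three textbook facts
\cite[Ch.~2]{CK}. In them, $A$ and $B$ are disjoint groups of
components, and the $o(1)$ terms do not depend on the words.

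\begin{lemma} \label{lem:types}
\mbox{}
\begin{enumerate}
\item[(a)] If $A$ and $B$ are parts of $Z$ and $\bv$ is exact, the
number of $\av$ with $(\av,\bv)$ exact is positive, does not depend on
$\bv$, and equals $2^{N(H(A|B)+o(1))}$.
\item[(b)] For every $\bv$, the number of $\av$ with $(\av,\bv)$ typical
is at most $2^{N(H(A|B)+o(1))}$.
\item[(c)] If $\zv$ is exact and its channel inputs are sent, then
$(\zv,\yv_1,\yv_2)$ is typical with probability $1-o(1)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A proof is recalled in Appendix B.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievable Rate Region} \label{sect:rates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix a distribution
\begin{equation}
p(q)\,p(x_{2a},x_{2b},u_{1c},u_{1a},x_1,x_2|q)\,p(y_1,y_2|x_1,x_2)
\label{eq:dist}
\end{equation}
in which the input of encoder $2$ is generated from that encoder's
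auxiliary variables, in the sense that
\begin{equation}
I(X_2;U_{1c},U_{1a}|X_{2a},X_{2b},Q)=0. \label{eq:markov}
\end{equation}

\begin{theorem} \label{thm:main}
{\em (joint decoding, \cite[Thm.~1]{MGKS})}
Let $R_1=R_{1a}+R_c$ and $R_2=R_{2a}+R_{2b}$, where the four summands
are nonnegative. Then $(R_1,R_2)\in\mathcal C$ whenever
\begin{align}
R_{1a} &\le I(U_{1a};Y_1|U_{1c},Q) \nonumber\\
 &\qquad -I(U_{1a};X_{2a},X_{2b}|U_{1c},Q) \label{eq:r1}\\
R_1 &\le I(U_{1c},U_{1a};Y_1|Q) \nonumber\\
 &\qquad -I(U_{1c},U_{1a};X_{2a},X_{2b}|Q) \label{eq:r2}\\
R_2 &\le I(X_2;Y_2,U_{1c}|Q) \label{eq:r3}\\
R_2+R_c &\le I(X_2,U_{1c};Y_2|Q) \label{eq:r4}\\
R_{2b} &\le I(X_{2b};Y_2,U_{1c}|X_{2a},Q) \label{eq:r5}\\
R_{2b}+R_c &\le I(X_{2b},U_{1c};Y_2|X_{2a},Q). \label{eq:r6}
\end{align}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix A.
\end{IEEEproof}

\begin{remark}
Condition \eqref{eq:markov} is not displayed in \cite[Thm.~1]{MGKS}.
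The proof there takes $X_2$ to be a function of $(X_{2a},X_{2b})$, which
implies \eqref{eq:markov}. The statement is false without some such
condition. Indeed, take a channel with $Y_1=X_2$, let $U_{1a}=X_2$ be a
uniform bit, and let all other variables be constant. Then
$R_{1a}=1$, $R_c=R_2=0$ satisfy \eqref{eq:r1}--\eqref{eq:r6}, although
the output at receiver $1$ is independent of $W_1$ for every code.
\end{remark}

\begin{remark}
The proof does not use \eqref{eq:r5} or \eqref{eq:r6}, in agreement with
\cite{RTDshort}. It applies to {\it every} distribution \eqref{eq:dist}
if $X_2$ is appended to $(X_{2a},X_{2b})$ in
\eqref{eq:r1}--\eqref{eq:r2}. Zero rates, zero right-hand sides and an
input $X_1$ that is not a function of the other variables need no
separate treatment.
\end{remark}

\begin{remark}
The proof compares to earlier arguments as follows:
\begin{itemize}
\item The proof in \cite[Appendix A]{MGKS} analyzes nine decoding error
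events. Merging the codebooks of encoder $2$ and grouping events reduces
this number. One is still left with two bin indices and their rates,
covering and packing estimates, and the dependence of the selected
indices on the codebook. That dependence is not discussed in
\cite{MGKS}, and calls for an additional argument such as
\cite[Lemma~1]{MLK}. Here it is settled by observation $(\ast)$ in
Appendix A.
\item The method of \cite{YAG} analyzes a source coding protocol, shows
that the actual protocol is close to it in total variation, and then
eliminates auxiliary bin indices. We analyze the actual code directly.
\item Poisson matching gives a very short proof for a single GP layer
\cite{LA}. For joint decoding of several layers, \cite{LL} uses the
generalized matching lemma, ranked lists of words, and a refinement
lemma that turns the ranks into a distribution for the next decoding
step. Here a second layer contributes one more factor to a product.
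On the other hand, \cite{LA,LL} yield one-shot bounds, whereas our
argument is asymptotic.
\end{itemize}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Future Work}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have derived the inner bound of \cite{MGKS} from one encoding rule,
applied three times, and one count, applied four times. The argument
relies on selecting the layers one after another. A Marton-type step, as
used in \cite{RTDlong}, selects two words jointly and may inspect marked
labels that it then discards. It remains to be seen whether that step
has an equally direct treatment.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix A: Proof of Theorem~\ref{thm:main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & Wrong message & Common label & Message choices & Word exponent $H$
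 & Probability at most & Rate bound \\ \hline
$E_1$ & $\hat w_1\ne w_1$ & $(\hat w_c,\hat\uv)=(w_c,\uv)$
 & $M_{1a}-1$ & $H(V|U,Y_1,Q)$ & $\theta_{1a}$ & \eqref{eq:e1} \\ \hline
$E_2$ & $\hat w_1\ne w_1$ & $(\hat w_c,\hat\uv)\ne(w_c,\uv)$
 & $M_1-1$ & $H(U,V|Y_1,Q)$ & $\theta_c\theta_{1a}$ & \eqref{eq:e2} \\ \hline
$E_3$ & $\hat w_2\ne w_2$ & $(\hat w_c,\hat\uv)=(w_c,\uv)$
 & $M_2-1$ & $H(S|U,Y_2,Q)$ & $\theta_2$ & \eqref{eq:e3} \\ \hline
$E_4$ & $\hat w_2\ne w_2$ & $(\hat w_c,\hat\uv)\ne(w_c,\uv)$
 & $(M_2-1)M_c$ & $H(S,U|Y_2,Q)$ & $\theta_c\theta_2$ & \eqref{eq:e4} \\ \hline
\end{tabular}
\medskip
\caption{The four kinds of wrong candidates and their probabilities of
acceptance.}
\label{tab:errors}
\end{table*}

\begin{IEEEproof}
{\bf Rate bounds:} Write $S=(X_{2a},X_{2b},X_2)$, $U=U_{1c}$,
$V=U_{1a}$, and
\begin{gather*}
h_2=H(S|Q),\qquad h_c=H(U|S,Q),\\
h_{1a}=H(V|S,U,Q).
\end{gather*}
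By \eqref{eq:markov} and the chain rule, replacing $(X_{2a},X_{2b})$ by
$S$ does not change \eqref{eq:r1}--\eqref{eq:r2}. Replacing $X_2$ by $S$
can only relax \eqref{eq:r3}--\eqref{eq:r4}. In terms of entropies, the
four resulting bounds are
\begin{align}
R_{1a}+H(V|U,Y_1,Q) &\le h_{1a} \label{eq:e1}\\
R_1+H(U,V|Y_1,Q) &\le h_c+h_{1a} \label{eq:e2}\\
R_2+H(S|U,Y_2,Q) &\le h_2 \label{eq:e3}\\
R_2+R_c+H(S,U|Y_2,Q) &\le h_c+h_2. \label{eq:e4}
\end{align}
From here on we use only these bounds and Lemma~\ref{lem:types}, with
$Z=(Q,S,U,V,X_1)$.

{\bf Code construction:} Fix $\epsilon>0$ and an exact word $\qv$. For
$j\in\{2,c,1a\}$, let the index $w_j$ take
$M_j=\lceil 2^{N(R_j-\epsilon)}\rceil$ values. Put $w_1=(w_c,w_{1a})$
and $M_1=M_cM_{1a}$.

Let $K_2$, $K_c$ and $K_{1a}$ be the numbers of choices for $\sv$, then
$\uv$, then $\vv$, when $\qv$ is extended one word at a time to an exact
tuple $(\qv,\sv,\uv,\vv)$. Set $\theta_j=\min\{1,N/K_j\}$. By
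Lemma~\ref{lem:types}(a), these numbers are well defined and
\begin{equation}
\theta_j\le 2^{-N(h_j-o(1))}. \label{eq:theta}
\end{equation}
For all indices and all words, independently mark
\begin{itemize}
\item each label $(w_2,\sv)$ with probability $\theta_2$;
\item each {\it common} label $(w_c,\uv)$ with probability $\theta_c$;
\item each label $(w_c,\uv,w_{1a},\vv)$ with probability $\theta_{1a}$.
\end{itemize}
All terminals know $\qv$ and the marks. Below, ``first'' refers to
lexicographic order.

{\bf Encoders:} Encoder $1$ selects
\begin{enumerate}
\item the first $\sv$ with $(\qv,\sv)$ exact and $(w_2,\sv)$ marked;
\item the first $\uv$ with $(\qv,\sv,\uv)$ exact and $(w_c,\uv)$ marked;
\item the first $\vv$ with $(\qv,\sv,\uv,\vv)$ exact and
$(w_c,\uv,w_{1a},\vv)$ marked.
\end{enumerate}
It sends the first $\xv_1$ with $(\qv,\sv,\uv,\vv,\xv_1)$ exact, which
exists by Lemma~\ref{lem:types}(a). Encoder $2$ performs search 1, which
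requires only $w_2$, and sends the component $\xv_2$ of $\sv$. An
encoder whose search fails sends a fixed word.

{\bf Decoders:} A {\it candidate} at decoder $1$ is a pair of labels
$(\hat w_c,\hat\uv)$ and $(\hat w_c,\hat\uv,\hat w_{1a},\hat\vv)$ with
$(\qv,\hat\uv,\hat\vv,\yv_1)$ typical. A candidate at decoder $2$ is a
pair of labels $(\hat w_c,\hat\uv)$ and $(\hat w_2,\hat\sv)$ with
$(\qv,\hat\sv,\hat\uv,\yv_2)$ typical. A candidate is {\it accepted} if
both of its labels are marked. Decoder $t$ outputs the message
$\hat w_t$ of its first accepted candidate, or a fixed message if there
is none.

{\bf Analysis:} Fix the messages. Each search inspects its own family of
labels. Given that the earlier searches succeed, the search for layer
$j$ therefore fails with probability $(1-\theta_j)^{K_j}\le e^{-N}$.
Together with Lemma~\ref{lem:types}(c), this shows that with probability
$1-o(1)$ all searches succeed and $(\qv,\sv,\uv,\vv,\yv_1,\yv_2)$ is
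typical.

Condition on any such outcome $(\sv,\uv,\vv,\yv_1,\yv_2)$. This fixes
the two sets of candidates, and each decoder accepts the candidate
formed by the selected labels. The key observation is:
\begin{itemize}
\item[$(\ast)$] {\it Under this conditioning the marks remain
independent, and each label other than the three selected ones is marked
with at most its original probability.}
\end{itemize}
Indeed, the searches return $(\sv,\uv,\vv)$ if and only if the three
selected labels are marked and the labels scanned before them are
unmarked. This event prescribes some coin tosses and does not involve
the others. It also determines the channel inputs, so the outputs reveal
nothing more about the coins.

{\bf Decoder errors:} Decoder $t$ can now err only by accepting a
candidate with $\hat w_t\ne w_t$. The second label of such a candidate
contains $\hat w_t$, so it is not a selected label. Its common label may
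or may not be the selected one. This gives the four rows of
Table~\ref{tab:errors}. Let $E_i$ be the event that some candidate in
row $i$ is accepted. We bound its probability by a product of three
factors.
\begin{itemize}
\item {\it Messages.} We have $M_j-1\le 2^{N(R_j-\epsilon)}$ for
$j\in\{2,c,1a\}$, as well as $M_c\le 2\cdot 2^{NR_c}$ and
\[
M_1-1=(M_{1a}-1)M_c+(M_c-1).
\]
So each row has at most $3\cdot 2^{N(R-\epsilon)}$ message choices,
where $R$ is $R_{1a}$, $R_1$, $R_2$ and $R_2+R_c$, respectively.
\item {\it Words.} The free words in the four rows are $\hat\vv$,
$(\hat\uv,\hat\vv)$, $\hat\sv$ and $(\hat\sv,\hat\uv)$. By
Lemma~\ref{lem:types}(b), there are at most $2^{N(H+o(1))}$ choices for
them, with $H$ as in the table.
\item {\it Marks.} By $(\ast)$, a given candidate is accepted with at
most the probability in the table. By \eqref{eq:theta}, this is at most
$2^{-N(h-o(1))}$, where $h$ is $h_{1a}$, $h_c+h_{1a}$, $h_2$ and
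$h_c+h_2$, respectively.
\end{itemize}
Bounds \eqref{eq:e1}--\eqref{eq:e4} state that $R+H\le h$ in every row.
The union bound thus gives
\[
P[E_i]\le 2^{N(R+H-h-\epsilon+o(1))}\le 2^{-N(\epsilon-o(1))}
\]
for $i=1,\ldots,4$, uniformly in the messages and in the outcome on
which we conditioned.

Hence the probability that either decoder errs, averaged over marks and
messages, tends to zero. For each $N$, some choice of marks does at
least as well as the average, and it defines a deterministic code. Since
$M_t\ge 2^{N\max\{R_t-2\epsilon,0\}}$ for $t=1,2$, and $\epsilon$ is
arbitrary, $(R_1,R_2)\in\mathcal C$.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix B: Proof of Lemma~\ref{lem:types}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{IEEEproof}
Let $\pi$ be a joint type whose $B$-marginal is the type of $\bv$. The
number of $\av$ for which $(\av,\bv)$ has joint type $\pi$ is
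\[
\prod_b \frac{(N\pi(b))!}{\prod_a (N\pi(a,b))!}
 =2^{NH_\pi(A|B)+O(\log N)},
\]
by Stirling's formula. Entropy is continuous in $\pi$, so (a) follows.
There are only polynomially many joint types, so (b) follows as well.

For (c), each entry of the joint type of $(\zv,\yv_1,\yv_2)$ is an
average of $N$ independent indicators. Its mean is
\[
p_N(z)p(y_1,y_2|x_1,x_2)=p(z,y_1,y_2)+O(1/N),
\]
and its variance is at most $1/N$. Chebyshev's inequality, applied to
each of the finitely many entries, shows that the tuple fails to be
typical with probability $O(N^{-1/3})$.
\end{IEEEproof}

\end{document}
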